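# A shorter proof of the characterization of M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitriadis, Fissler and Ziegel related the consistency of a loss for a functional to its conditional and unconditional consistency for a regression model. We give a shorter proof of all four parts of their theorem, including the strict versions. Two steps of the original converse disappear: the invariance of the true parameter under conditioning, and the separate conditioning argument for strictness. The same proof therefore works without uniqueness of the true parameter. In particular it covers regression on a dummy variable, which the original hypotheses exclude.

## 1. Previous work and what is new

The theorem considered here is Theorem 1 of Dimitriadis, Fissler and Ziegel [1]. Its forward direction says that losses consistent for a functional can be used for M-estimation, and was known earlier [2, Section 9]. The converse is the main contribution of [1]. As explained there, its precursors are a result of Gourieroux, Monfort and Renault [3] on first-order conditions and a result of Komunjer [4] on quantiles.

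Later papers use or build on the theorem [5, 6, 7], but the simplest proof I know of is still the original one. All comparisons below refer to Appendix B of the arXiv version of [1].

The passage from unconditional to conditional consistency in [1] has four steps.

1. Conditioning on a covariate event preserves the conditional law of the response.
2. By uniqueness, it therefore preserves the true parameter $\theta_0$. (Steps 1 and 2 appear after Assumption 3 in [1].)
3. For the strict statement, condition on the event where a competitor is at least as good as $\theta_0$, and contradict strictness under the new law.
4. For the non-strict statement, repeat the argument with the event where the competitor is strictly better.

**The proof below removes steps 2 and 3.**

- We measure regret against the value of the functional, rather than against the prediction at $\theta_0$. This regret depends only on the conditional law of the response, so the true parameters of two laws never have to be compared.
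- A nonnegative function has integral zero exactly when it vanishes almost everywhere. Once the regret is known to be nonnegative, the two strictness conditions therefore coincide. The forward implication needs this fact anyway, so the strict converse costs nothing more.

No lemma replaces the deleted steps. Section 4 shows that deleting them is more than a change of presentation: the new proof remains valid in a setting where the conclusion of step 3 is false.

The original proof is already short, and I keep its other ideas, namely conditioning on a bad event and using a countable dense set of parameters. The regret is a standard object, essentially the excess inner risk of learning theory [8]. Changing the covariate law while holding the conditional law fixed is also the viewpoint of Buja et al. [9, Section 3]. Beyond elementary measure theory and topology, the proof uses only the existence and almost-everywhere uniqueness of regular conditional distributions, and Fubini's theorem for them.

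## 2. The theorem

### Setting

Let $\mathcal Z$ be a class of random pairs $Z=(Y,X)$ in $\mathbb R^d\times\mathbb R^p$, defined on a complete non-atomic probability space. Write the law of $Z$ as
$$\mu(dx)\,K_x(dy),$$
where $\mu$ is the law of $X$ and $K$ is a regular conditional distribution of $Y$ given $X$. Both depend on $Z$.

Choosing an event $\Omega_Z$ of probability one for each $Z$ defines the class of conditional distributions
$$\mathcal F=\bigcup_{Z\in\mathcal Z}\{K_{X(\omega)}:\omega\in\Omega_Z\}.$$
Other choices of these events give the *modifications* of $\mathcal F$. In particular, a subclass $\mathcal G\subseteq\mathcal F$ is a modification if $K_X\in\mathcal G$ almost surely for every $Z$: replace $\Omega_Z$ by $\Omega_Z\cap\{K_X\in\mathcal G\}$.

Fix a functional $\Gamma:\mathcal F\to\Xi\subseteq\mathbb R^k$, a parameter set $\Theta\subseteq\mathbb R^q$, a model $m:\mathbb R^p\times\Theta\to\Xi$ and a loss $\rho:\mathbb R^d\times\Xi\to\mathbb R$. As in [1], $\rho(Y,m(X,\theta))$ is integrable for all $Z$ and $\theta$.

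We use the usual measurability conventions. The maps $\rho$ and $m(\cdot,\theta)$ are Borel, and a property of $X$ holds almost surely if it holds for all $x$ outside a Borel $\mu$-null set. Put
$$L(F,\xi)=\int\rho(y,\xi)\,F(dy).$$

Call $\theta$ *true* for $Z$ if $m(X,\theta)=\Gamma(K_X)$ almost surely. The assumptions of [1], each imposed on every $Z\in\mathcal Z$, are as follows.

**(A1)** There is a true parameter $\theta_0$. It is unique and lies in the interior of $\Theta$.

**(A2)** For $\mu$-almost every $x$, the map $m(x,\cdot):\Theta\to\Xi$ is onto, and the conditional expected loss $\theta\mapsto L(K_x,m(x,\theta))$ is a continuous real-valued function.

**(A3)** If $B$ is Borel and $\mu(B)>0$, some member of $\mathcal Z$ has the law of $Z$ given $\{X\in B\}$, that is, the law $\mu(dx\mid B)\,K_x(dy)$.

In (A2), the conditional expectation is computed from the regular conditional distribution. This is how the proof in [1] uses it, and Example 2(b) shows that this reading is necessary.

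### The three notions of consistency

The loss is *$\mathcal F$-consistent* for $\Gamma$ if, for all $F\in\mathcal F$ and $\xi\in\Xi$, the function $\rho(\cdot,\xi)$ is $F$-integrable and
$$L(F,\xi)\ge L(F,\Gamma(F)).$$
It is *strictly* so if equality forces $\xi=\Gamma(F)$.

Write $\Delta_\theta=\rho(Y,m(X,\theta))-\rho(Y,m(X,\theta_0))$.

- The loss is *conditionally model-consistent* if $\mathbb E[\Delta_\theta\mid X]\ge0$ almost surely, for all $Z$ and $\theta$. It is *strictly* so if almost sure equality forces $\theta$ to be true.
- The loss is *unconditionally model-consistent* if $\mathbb E[\Delta_\theta]\ge0$ for all $Z$ and $\theta$. It is *strictly* so if equality forces $\theta$ to be true.

Under (A1), "$\theta$ is true" means $\theta=\theta_0$, so these are the definitions of [1].

**Theorem** ([1, Theorem 1]). *Assume (A1).*

*(i) If $\rho$ is (strictly) $\mathcal F$-consistent, it is (strictly) conditionally model-consistent.*

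*(ii) Under (A2), if $\rho$ is conditionally model-consistent, it is $\mathcal G$-consistent for some modification $\mathcal G$ of $\mathcal F$.*

*(iii) If $\rho$ is (strictly) conditionally model-consistent, it is (strictly) unconditionally model-consistent.*

*(iv) Under (A3), if $\rho$ is (strictly) unconditionally model-consistent, it is (strictly) conditionally model-consistent.*

## 3. Proof

For a pair in $\mathcal Z$ with law $\mu(dx)K_x(dy)$, define the regret
$$r_\theta(x)=L\big(K_x,m(x,\theta)\big)-L\big(K_x,\Gamma(K_x)\big).$$
This formula involves neither $\mu$ nor $\theta_0$. For any version of $K$ we have $\Gamma(K_x)=m(x,\theta_0)$ almost everywhere. By Fubini's theorem, $r_\theta$ therefore agrees almost everywhere with a $\mu$-integrable Borel function, with which we identify it when integrating or conditioning, and
$$\mathbb E[\Delta_\theta\mid X]=r_\theta(X)\ \text{ a.s.},\qquad \mathbb E[\Delta_\theta]=\int r_\theta\,d\mu. \tag{1}$$

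**(i)** Since $K_x\in\mathcal F$ almost everywhere, consistency gives $r_\theta\ge0$ almost everywhere. In the strict case, $r_\theta=0$ almost everywhere forces $m(x,\theta)=\Gamma(K_x)$ almost everywhere, so $\theta$ is true.

**(ii)** Let $D$ be a countable dense subset of $\Theta$. For almost every $x$, the set $\{\theta:r_\theta(x)\ge0\}$ contains $D$ by (1) and is closed by (A2), so it equals $\Theta$. Since $m(x,\cdot)$ is onto, $K_x$ then belongs to
$$\mathcal G=\{F\in\mathcal F:\rho\text{ is }\{F\}\text{-consistent}\}.$$
This holds for every $Z$, so $\mathcal G$ is the required modification.

**(iii)** If $r_\theta\ge0$ almost everywhere, then $\int r_\theta\,d\mu\ge0$, and
$$\int r_\theta\,d\mu=0\quad\Longleftrightarrow\quad r_\theta=0\ \text{ almost everywhere}. \tag{2}$$
Thus conditional model-consistency implies unconditional model-consistency, and makes the two strictness conditions identical.

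**(iv)** Suppose $B=\{x:r_\theta(x)<0\}$ has $\mu(B)>0$. By (A3), some pair in $\mathcal Z$ has law $\mu(dx\mid B)K_x(dy)$. By (1), its expected loss difference at $\theta$ is
$$\int r_\theta(x)\,\mu(dx\mid B)<0,$$
which contradicts unconditional model-consistency. Hence $r_\theta\ge0$ almost everywhere, and strictness carries over by (2). ∎

## 4. The same proof without identifiability

The definitions in Section 2 still make sense when there are several true parameters. We may take any of them as $\theta_0$, because all give the same prediction almost surely. Strictness still means that equality forces $\theta$ to be true.

**Corollary.** *All four parts of the theorem remain valid under the following simultaneous weakenings.*

- *In (A1), only the existence of a true parameter is required.*
- *The parameter set $\Theta$ is any separable topological space.*
- *In (A2), continuity is replaced by upper semicontinuity.*

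*Proof.* Section 3 uses (A1) only to obtain (1), for which existence suffices. It uses the topology of $\Theta$ only to choose $D$ and to know that $\{\theta:r_\theta(x)\ge0\}$ is closed. Upper semicontinuity gives the latter. ∎

Using an arbitrary countable dense set also repairs a small slip in [1]. That proof takes $D=\Theta\cap\mathbb Q^q$, which is not dense when, for example, $\Theta=[-1,1]\cup\{\sqrt2\}$.

**Example 1 (a dummy regressor).** Let $\mathcal Z$ consist of all pairs with $Y$ real and square integrable and $X\in\{0,1\}$. Let $\Gamma$ be the mean, $\Xi=\mathbb R$, $\Theta=\mathbb R^2$ and $m(x,(a,b))=a+bx$. A true parameter always exists and (A3) holds, so the corollary applies.

The original part (iv) applies to no subclass containing a pair with non-degenerate $X$. Indeed, (A3) would force that subclass to contain the law conditioned on $\{X=0\}$. Under this law $b$ is not identified, contrary to (A1).

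Step 3 of the original proof also fails here. That step shows that every false parameter has $r_\theta>0$ almost everywhere, which is more than the theorem asserts. Take squared loss, which is strictly model-consistent by the corollary. For non-degenerate $X$, the parameter $\theta=\theta_0+(0,1)$ is false, yet $r_\theta(x)=x^2$ vanishes on $\{X=0\}$. Conditioning on this event makes $\theta$ true and yields no contradiction.

## 5. Sharpness of part (ii)

This section is not needed for the proof. It shows that nothing was lost in the formulation of (ii).

**Example 2.** Let $X$ be uniform on $[1,2]$ and let $Y=X$. Let $\mathcal Z$ consist of all pairs whose law arises from this one by conditioning on a covariate event of positive probability. Let $\Gamma$ be the mean, $\Theta=\Xi=\mathbb R$ and $m(x,\theta)=\theta x$.

Then $K_x=\delta_x$ and $\theta_0=1$. Assumptions (A1) and (A3) hold, $m(x,\cdot)$ is onto for $x\in[1,2]$, and all covariate laws are atomless. Every modification of $\mathcal F$ contains some $\delta_x$.

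**(a) Part (ii) has no strict version, even under (A1)–(A3).** Take
$$\rho(y,\xi)=(\xi-y)^2(\xi-y-1)^2.$$
Then (A2) holds. For $\theta\ne1$, the regret
$$r_\theta(x)=(\theta-1)^2x^2\big((\theta-1)x-1\big)^2$$
is positive for all but at most one $x\in[1,2]$. So $\rho$ is strictly model-consistent in both senses. But both $x$ and $x+1$ minimize $L(\delta_x,\cdot)$, so $\rho$ is strictly consistent on no modification. This confirms by a counterexample the remark in [1] that strictness cannot be established in (ii).

**(b) In (A2), it is not enough that some version of the conditional expectation is continuous.** Take
$$\rho(y,\xi)=(\xi-y)^2-2\cdot\mathbf 1\{\xi=y+1\}.$$
For each fixed $\theta$,
$$\mathbb E[\rho(Y,m(X,\theta))\mid X]=(\theta-1)^2X^2\quad\text{a.s.}$$
This version is continuous in $\theta$, and it shows that $\rho$ is conditionally model-consistent. However,
$$L(\delta_x,x+1)=-1<0=L(\delta_x,x)$$
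for every $x$, so $\rho$ is consistent on no modification.
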